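\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
{\Large\bf Phase Space of Local Quantum Field Theories:\\[0.3\baselineskip]
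A Universal Stefan--Boltzmann Lower Bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove lower bounds of Stefan--Boltzmann form on the number of states of a local quantum field theory. Suppose that a local net in $s\geq3$ space dimensions has a nontrivial tempered field. Then the exponent in the Buchholz--Wichmann nuclearity condition is at least $s$, and the nuclearity index of a region of radius $R$ exceeds $\exp(c(R/\beta)^s)$ on a set of inverse temperatures of logarithmic density at least $1-\varepsilon$. The constant $c>0$ depends only on $s$, on $\varepsilon$ and on the degree of singularity of the two-point function of the field. For conformal theories with a stress-energy tensor in $d\geq3$ spacetime dimensions, we show that the partition function on the sphere exceeds $\exp(c_d\beta^{1-d})$ for all $\beta\leq\beta_d$, with constants depending on $d$ alone.
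\end{abstract}

\section{Introduction}

The nuclearity condition was proposed in~\cite{BW}, following earlier work of Haag and Swieca~\cite{HS}, in order to single out the local quantum field theories which have a reasonable thermodynamic behaviour. One applies to the vacuum the observables of a region of radius $R$, damps the resulting vectors by $e^{-\beta H}$, and regards the nuclear norm $\|\Theta_{\beta,R}\|_1$ of this operation as the partition function of the region. The usual requirement is that, for small $\beta$,
\begin{equation}\label{eq:BW}
\|\Theta_{\beta,R}\|_1\leq\exp\big((\beta_0/\beta)^n\big)
\end{equation}
with some $n,\beta_0>0$. Bounds of this type imply the split property~\cite{BDF} and the existence of equilibrium states~\cite{BJu}; see~\cite{Few} for a review.

The exponent $n$ is left unspecified in this analysis. The Stefan--Boltzmann law in $s$ space dimensions corresponds to $n=s$, estimates of essentially this form hold for free fields~\cite{BW,BJa}, and a larger phase space is easily produced with infinitely many fields. It is much less clear whether an interaction can make the phase space \emph{smaller}, so that the theory behaves at high temperature as if it lived in fewer dimensions, as has often been suggested for quantum gravity~\cite{Carlip}. To our knowledge, this has not been excluded on the basis of the general axioms. The lower bounds of Buchholz and Porrmann~\cite{BP} concern free fields and rely on Weyl operators. The closest general result is due to Buchholz~\cite{B96}: if the scaling limit of the theory is not classical, the nuclear norms at small scales cannot stay bounded as the region grows. This assumes the existence of bounded observables with a good short distance behaviour, and it does not yield the Stefan--Boltzmann rate.

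The question has a counterpart in conformal field theory. In $d=2$ spacetime dimensions the high temperature free energy is proportional to the central charge~\cite{Cardy}, which is at least $1/2$ by unitarity~\cite{FQS}. For $d\geq3$, effective field theory predicts a free energy density $-f\beta^{-d}$ with a model dependent coefficient $f>0$~\cite{BLOS}, and inequalities between $f$ and vacuum data have recently been conjectured~\cite{HeSt,KT}. We are not aware of any result which prevents $f$ from being arbitrarily small.

In the present paper we answer both questions. For $s\geq3$, and for every net which possesses a nontrivial tempered field, we show that~\eqref{eq:BW} forces $n\geq s$, and that $\log\|\Theta_{\beta,R}\|_1\geq c(R/\beta)^s$ for most small $\beta$, cf.\ theorem~\ref{thm:main}. The same holds for the local partition functions of~\cite{BJu}. Lorentz covariance is not needed, and nothing is assumed about the higher correlation functions of the field. For conformal nets with a stress-energy tensor and $d\geq3$, we bound the partition function on the sphere from below with constants which depend only on $d$, cf.\ theorem~\ref{thm:conformal}.

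The proof has two parts. In section~\ref{sec:count} we fill the region with cells of size comparable to $\beta$, and act in each cell with one of two unitaries, chosen at random. By locality, the resulting state has an energy and an entropy proportional to the number of cells. A decomposition into small cells was used in a similar spirit by Hollands and Sanders~\cite{HoSa} to bound entanglement from below. Our argument needs in each cell a \emph{bounded} observable whose effect on the vacuum is comparable to its norm. A field does not obviously provide one, since its variance might be due to very large values which occur with very small probability. We exclude this in section~\ref{sec:bounded}, uniformly over all theories, by combining a zero temperature Bogoliubov inequality with a quantitative form of the Reeh--Schlieder argument. Estimates related to the first ingredient appear in Buchholz's harmonic analysis of local operators~\cite{B90}.

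\section{Local nets and phase space conditions}\label{sec:nets}

We begin by fixing the setting and the notation. For $x=(x^0,\bx)\in\R^{1+s}$ we put $|x|:=|x^0|+|\bx|$, so that $O_r:=\{|x|<r\}$ is the double cone of radius $r$ centred at the origin. By a \emph{local net} we mean a triple $(\sA,U,\Omega)$ such that:
\begin{enumerate}
\item $O\to\sA(O)$ is an isotonous net of von Neumann algebras on a Hilbert space $\sH$, indexed by double cones, and the algebras of spacelike separated double cones commute;
\item $U$ is a strongly continuous unitary representation of $\R^{1+s}$ with spectrum in the closed forward light cone, and $\alpha_x:=\Ad U(x)$ maps $\sA(O)$ onto $\sA(O+x)$;
\item $\Omega$ is, up to a phase, the unique translation invariant unit vector, and it is cyclic for $\bigcup_O\sA(O)$.
\end{enumerate}
We denote by $\omega$ the vacuum state, by $H$ the generator of time translations, and by $P_E$ its spectral projection for $[0,E]$. For $r>0$, the \emph{rescaled net} $O\to\sA(rO)$, with translations $U(rx)$ and Hamiltonian $rH$, is again a local net. An estimate proven at scale one for all local nets therefore holds at every scale with the same constants.

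A local net is called \emph{conformal} if $U$ extends to a strongly continuous unitary representation of the universal covering of $SO_0(2,s+1)$ which fixes $\Omega$, and if $\alpha_g:=\Ad U(g)$ maps $\sA(O)$ onto $\sA(gO)$ whenever $g$ is joined to the identity by a path along which the closure of $O$ stays in Minkowski space. We recall the following standard facts~\cite{LM,BGL}. The generator $H'$ of the timelike special conformal transformations is unitarily equivalent to $H$. The \emph{conformal Hamiltonian} $K=\frac12(H+H')$ is positive and generates the time translations of the cylinder $\R\times S^s$. The time zero hyperplane is embedded in $S^s$ by stereographic projection, and the rotations of $S^s$ are conformal transformations which commute with $K$.

We will measure the size of the phase space in two ways. The first is the nuclear norm (see appendix~\ref{app}) of the map
\begin{equation*}
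\Theta_{\beta,R}:\sA(O_R)\to\sH,\qquad \Theta_{\beta,R}(A):=e^{-\beta H}A\Omega .
\end{equation*}
For the second, let $\xi$ be any unit vector which induces the state $\omega$ on $\sA(O_R)$, let $\Pi_\xi$ be the projection onto the closure of $\sA(O_R)\xi$, and put
\begin{equation*}
Z_\xi(\beta):=\Tr\big(\Pi_\xi e^{-\beta H}\Pi_\xi\big).
\end{equation*}
If $\xi$ is a product vector supplied by the split property, this is the local partition function of Buchholz and Junglas~\cite{BJu}. Both quantities are allowed to be infinite.

Our hypothesis on the short distance behaviour involves only the real subspaces
\begin{equation*}
\sL(r):=\overline{\{A\Omega\,:\,A=A^*\in\sA(O_r),\ \omega(A)=0\}} .
\end{equation*}

\begin{definition}\label{def:order}
A local net is \emph{of order at most} $\Delta\geq0$ if there are $E_0,c_0>0$ such that
\begin{equation*}
\gamma(r):=\sup\{\|P_{E_0}\psi\|\,:\,\psi\in\sL(r),\ \|\psi\|\leq1\}\geq c_0r^\Delta
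\end{equation*}
for all sufficiently small $r$.
\end{definition}

By a \emph{tempered field} of the net we mean an $\sH$-valued tempered distribution $f\to\phi(f)\Omega$, covariant under translations, such that $\phi(f)\Omega\in\sL(r)$ for every $r$ and every real $f\in C_c^\infty(O_r)$. A component of a hermitian Wightman field, with its vacuum expectation value subtracted, is of this kind as soon as each such $\phi(f)$ has a closed symmetric extension $X$ affiliated with $\sA(O_r)$. Indeed, if $e_k$ is the spectral projection of $|X|$ for $[0,k]$, then $e_kXe_k\in\sA(O_r)$ is self-adjoint and $e_kXe_k\Omega\to X\Omega$.

By the Bochner--Schwartz theorem, the spectral measure of $\phi(f)\Omega$ is $|\hat f|^2\mu_\phi$, where $\hat f(p)=\int dx\,f(x)e^{ipx}$ and $\mu_\phi$ is a tempered positive measure on the forward cone. The function $m_\phi(E):=\mu_\phi(\{p_0\leq E\})$ is thus polynomially bounded.

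\begin{proposition}\label{prop:fields}
Let $\phi$ be a nonzero tempered field.
\begin{enumerate}
\item If $m_\phi(E)\leq C(1+E)^{2\Delta}$, the net is of order at most $\Delta$.
\item If $m_\phi(2E)\leq2^Dm_\phi(E)$ for large $E$, then for all small $r$ the space $\sL(r)$ contains a unit vector $\psi$ which is smooth for the translations and satisfies $\scal{\psi}{H\psi}\leq\kappa/r$, with $\kappa$ depending only on $s$ and $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an even non-negative $f\in C_c^\infty(O_1)$ of integral one, and let $\psi_r:=\phi(f_r)\Omega\in\sL(r)$, where $f_r(x):=r^{-s-1}f(x/r)$. On the part $p_0\leq1$ of the forward cone we have $\hat f\geq\cos1>\frac12$, and $\hat f$ decreases rapidly. Hence, for $E\leq1/r$ and every $l>0$,
\begin{equation*}
\|P_E\psi_r\|^2\geq\tfrac14m_\phi(E),\qquad
\|\psi_r\|^2+r\scal{\psi_r}{H\psi_r}\leq C_l\sum_{k=0}^\infty2^{-kl}m_\phi(2^k/r).
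\end{equation*}
For (i), take $E=E_0$ with $m_\phi(E_0)>0$, and $l>2\Delta$. For (ii), take $E=1/r$ and $l>D$.
\end{proof}

Thus every net with a nonzero tempered field is of finite order. We will also need to know that a localized vector cannot be concentrated at very low energies. The next estimate is a simple relative of the cluster theorem of~\cite{AHR}.

\begin{lemma}\label{lem:infrared}
Let $s\geq2$. There is a constant $C$, depending only on $s$, such that $\|P_\varepsilon\psi\|^2\leq C\varepsilon^{s-1}$ for all unit vectors $\psi\in\sL(1)$ and $0<\varepsilon\leq1$. Moreover, the only vectors invariant under spatial translations are the multiples of $\Omega$.
\end{lemma}

\begin{proof}
Let $\mu$ be the spectral measure of $\psi$. Since $\psi\perp\Omega$, we have $\mu(\{0\})=0$. By locality, $\operatorname{Im}\scal{\psi}{U(t,\bx)\psi}$ vanishes for $|\bx|>2+|t|$. Symmetrizing in $\bx$ and integrating over $t\in[0,1]$ with weight $1-t$, we see that
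\begin{equation*}
F(\bx):=\int d\mu(p)\,w(p_0)\cos(\bp\cdot\bx),\qquad w(p_0):=\frac{p_0-\sin p_0}{p_0^2},
\end{equation*}
is bounded by one and vanishes for $|\bx|>3$. Therefore the image of $w\mu$ under $p\to\bp$, symmetrized under $\bp\to-\bp$, has a density bounded by $(2\pi)^{-s}\|F\|_1$.

Since $|\bp|\leq p_0$ on the spectrum, and $w(p_0)\geq p_0/7$ for $p_0\leq1$, it follows that $\mu(\{\varepsilon/2<p_0\leq\varepsilon\})\leq C\varepsilon^{s-1}$. Summing over dyadic intervals gives the first statement. Since $w(p_0)>0$ for $p_0>0$, it also follows that $\mu(\{\bp=0\})=0$. By rescaling this is true for the vectors of every $\sL(r)$, and these span a dense subspace of $\Omega^\perp$.
\end{proof}

\section{Bounded observables of low energy}\label{sec:bounded}

In this section we treat two cases in parallel:
\begin{itemize}
\item[(T)] $s\geq3$, the net is arbitrary, and $G$ is the translation group;
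\item[(C)] $s\geq2$, the net is conformal, and $G$ is the covering of the conformal group.
\end{itemize}
A constant, or a subset of $G$, will be called \emph{universal} if it does not depend on the net. It may depend on $s$ and on the parameters fixed in the relevant statement.

In both cases the Lie algebra of $G$ has a basis, which we fix once and for all, whose self-adjoint generators $N_1,\dots,N_m$ are positive in every net. In case (T) we take a basis of future directed timelike vectors. In case (C) the Lie algebra is simple, so it is spanned by conjugates of the time translation. For a vector $\psi$ which is smooth for $G$ we put
\begin{equation*}
\sE(\psi):=\sum_{j=1}^m\scal{\psi}{N_j\psi}.
\end{equation*}
In case (T), $\sE(\psi)\leq C\scal{\psi}{H\psi}$ by the spectrum condition. In both cases $U(g)^*N_jU(g)$ is a linear combination of the $N_k$, and hence $\sE(U(g)\psi)\leq C\sE(\psi)$ for $g$ in a given compact set, with a universal $C$.

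For a self-adjoint $N$, we denote by $\delta_N(X)$ the norm derivative at $t=0$ of $e^{itN}Xe^{-itN}$, if it exists. For $h\in C_c^\infty(G)$ we put $\alpha_h(B):=\int_Gdg\,h(g)\alpha_g(B)$. If $N$ is a generator of $G$, then $\delta_N(\alpha_h(B))=\alpha_{h_N}(B)$, where $h_N$ is a derivative of $h$ which depends linearly on $N$.

Our first aim is to show that a local event which is sufficiently rare in the vacuum is rare in all states of bounded energy. We start by proving that such a state looks like the vacuum somewhere.

\begin{lemma}\label{lem:somewhere}
Given $\kappa,\eta>0$, there is a universal compact set $\Gamma\subset G$ with the following property. For every projection $q\in\sA(O_2)$ and every smooth unit vector $\psi$ with $\sE(\psi)\leq\kappa$, there is a $g\in\Gamma$ such that
\begin{equation*}
\|qU(g)\psi\|^2\leq\omega(q)+\eta .
\end{equation*}
\end{lemma}

\begin{proof}
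Let $N$ be one of the $N_j$, and let $B_{\bx}$ be self-adjoint contractions, indexed by the points of an open set of $\R^s$. Suppose that $B_{\bx}$ and $\delta_N(B_{\bx})$ are norm continuous in $\bx$ and belong to $\sA(O_\rho+\bx)$, and that $\|\delta_N(B_{\bx})\|\leq M$. For a real continuous $f$ of compact support, put $X:=\int d\bx\,f(\bx)B_{\bx}$. By locality $\|[X,\delta_N(X)]\|\leq CM\rho^s\|f\|_2^2$. Lemma~\ref{lem:derivation} gives $\scal{\psi}{\delta_N(X)\psi}^2\leq C\kappa M\rho^s\|f\|_2^2$, and since $f$ is arbitrary,
\begin{equation}\label{eq:L2}
\int d\bx\,\scal{\psi}{\delta_N(B_{\bx})\psi}^2\leq C\kappa M\rho^s .
\end{equation}
Now fix a probability density $h\in C_c^\infty(G)$, supported so close to the identity that $B:=\alpha_h(q)$ and its derivatives belong to $\sA(O_3)$.

In case (T), let $F(\bx):=\scal{\psi}{\alpha_{\bx}(B)\psi}-\omega(q)$. The spatial derivatives are linear combinations of the $\delta_{N_j}$, so~\eqref{eq:L2} gives $\|\nabla F\|_2\leq C\sqrt\kappa$. If $F_R$ denotes the mean of $F$ over the ball $|\bx|\leq R$, the Poincar\'e inequality yields
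\begin{equation*}
|F_R-F_{2R}|\leq C\sqrt\kappa\,R^{1-s/2}.
\end{equation*}
We claim that $F_R\to0$ as $R\to\infty$. For local $A$ and large $|\bx|$ we have $\scal{A\Omega}{\alpha_{\bx}(B)A\Omega}=\scal{A^*A\Omega}{U(\bx)B\Omega}$. By the mean ergodic theorem and lemma~\ref{lem:infrared}, the means of this function converge to $\|A\Omega\|^2\omega(q)$. The claim follows because the vectors $A\Omega$ are dense. Summing over dyadic radii, which is possible since $s\geq3$, we obtain $|F_R|\leq C\sqrt\kappa\,R^{1-s/2}$. This is at most $\eta$ for a universal $R$. But $F_R+\omega(q)$ is an average of $\|qU(g)\psi\|^2$ over a universal compact set, and the statement follows.

In case (C), for $|\bx|<1$ and $0<\lambda\leq1$, let $g_{\bx,\lambda}$ be the transformation $z\to\bx+\lambda z$, and put
\begin{equation*}
B_{\bx,\lambda}:=\alpha_{g_{\bx,\lambda}}(B),\qquad F(\bx,\lambda):=\scal{\psi}{B_{\bx,\lambda}\psi}-\omega(q).
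\end{equation*}
The adjoint action of a dilation on the Lie algebra is diagonal, with eigenvalues $1,\lambda^{\pm1}$. Hence $\|\delta_{N_j}(B_{\bx,\lambda})\|\leq C/\lambda$, and both $B_{\bx,\lambda}$ and its derivatives belong to $\sA(O_{3\lambda}+\bx)$. Furthermore, $\lambda\partial_\lambda B_{\bx,\lambda}$ is the derivative of $B_{\bx,\lambda}$ along the dilations centred at $\bx$, whose generator is a combination of the $N_j$ with bounded coefficients. Therefore~\eqref{eq:L2} gives
\begin{equation*}
\|\lambda\partial_\lambda F(\cdot,\lambda)\|_2\leq C\sqrt\kappa\,\lambda^{(s-1)/2}.
\end{equation*}
It is a standard consequence of our assumptions that the restriction of the difference of two normal states to $\sA(O_\lambda+\bx)$ tends to zero in norm as $\lambda\to0$~\cite{Rob,BV}. Thus $F(\bx,\lambda)\to0$ pointwise and boundedly. Integrating in $\lambda$, which is possible since $s\geq2$, we get $\|F(\cdot,\lambda)\|_2\leq C\sqrt\kappa\,\lambda^{(s-1)/2}$. For a universal $\lambda$ the mean of $F(\cdot,\lambda)$ over the unit ball is then at most $\eta$, and we conclude as before.
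\end{proof}

The next lemma transports this information back to the origin. Positivity of the generators enters here through analyticity.

\begin{lemma}\label{lem:propagation}
Given $\kappa,\eta>0$ and a compact set $\Gamma\subset G$, there is a universal $\nu>0$ with the following property. For every projection $p\in\sA(O_1)$ with $\omega(p)\leq\nu$ there is a projection $q\in\sA(O_2)$ such that $\omega(q)\leq\eta$ and
\begin{equation*}
\|p\psi\|\leq\|qU(g)\psi\|+\eta
\end{equation*}
for all $g\in\Gamma$ and all smooth unit vectors $\psi$ with $\sE(\psi)\leq\kappa$.
\end{lemma}

\begin{proof}
We first consider a single group $V(t)=e^{itN}$, where $N$ is one of the $N_j$. Let $\varepsilon,\tau,\nu\in(0,1)$, and let $p$ be any projection with $\omega(p)\leq\nu$. Put
\begin{equation*}
X:=\frac1\varepsilon\int_0^\varepsilon dv\,V(v)^*pV(v),
\end{equation*}
and let $p'$ be the spectral projection of $X$ for $(\sqrt\nu,1]$. Since $\omega(X)=\omega(p)$, we have $\omega(p')\leq\sqrt\nu$.

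Given $|t|\leq1$ and a smooth unit vector $\psi$, let $\psi':=V(t)^*(1-p')V(t)\psi$. Then $\|\psi-\psi'\|=\|p'V(t)\psi\|$, and
\begin{equation*}
\frac1\varepsilon\int_t^{t+\varepsilon}dv\,\|pV(v)\psi'\|^2=\scal{V(t)\psi'}{XV(t)\psi'}\leq\sqrt\nu .
\end{equation*}
For a unit vector $\chi$, the function $f(z):=\scal{\chi}{pe^{izN}\psi'}$ is holomorphic in the upper half plane, continuous on its closure, and bounded by one. Hence $\log|f(i\tau)|$ is bounded above by the Poisson integral of the non-positive function $\log|f|$. On $[t,t+\varepsilon]$ the Poisson kernel is at least $\tau/5\pi$. Discarding the rest of the real line and using Jensen's inequality, we obtain
\begin{equation*}
\log|f(i\tau)|\leq\frac{\tau}{5\pi}\int_t^{t+\varepsilon}dv\,\log|f(v)|\leq\frac{\tau\varepsilon}{20\pi}\log\nu .
\end{equation*}
This bounds $\|pe^{-\tau N}\psi'\|$. Since also $\|(1-e^{-\tau N})\psi\|^2\leq\tau\scal{\psi}{N\psi}$, we arrive at
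\begin{equation}\label{eq:step}
\|p\psi\|\leq\|p'V(t)\psi\|+\big(\tau\sE(\psi)\big)^{1/2}+\nu^{\tau\varepsilon/20\pi}.
\end{equation}
Note that $p'$ depends neither on $t$ nor on $\psi$.

The $N_j$ correspond to a basis of the Lie algebra, $G$ is connected, and $\Gamma$ is compact. There is therefore a universal sequence $V_1,\dots,V_l$ of groups $e^{itN_j}$, with repetitions, such that each $U(g)$, $g\in\Gamma$, can be written as $V_l(t_l)\cdots V_1(t_1)$ with $|t_k|\leq1$. If $\sE(\psi)\leq\kappa$, all the vectors $V_k(t_k)\cdots V_1(t_1)\psi$ satisfy $\sE\leq\kappa'$, with a universal $\kappa'$.

Put $p_0:=p$, and let $p_k$ be obtained from $p_{k-1}$ by the above construction with the group $V_k$. For a universal choice of $\varepsilon$ we have $q:=p_l\in\sA(O_2)$. Moreover $\omega(p_k)\leq\nu^{2^{-k}}$, and $l$ applications of~\eqref{eq:step} give
\begin{equation*}
\|p\psi\|\leq\|qU(g)\psi\|+l(\tau\kappa')^{1/2}+l\,\nu^{2^{-l}\tau\varepsilon/20\pi}.
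\end{equation*}
It remains to choose first $\tau$ and then $\nu$ small enough.
\end{proof}

\begin{proposition}\label{prop:rare}
Given $\kappa,\eta>0$, there is a universal $\nu>0$ such that $\|p\psi\|\leq\eta$ for every projection $p\in\sA(O_1)$ with $\omega(p)\leq\nu$ and every smooth unit vector $\psi$ with $\sE(\psi)\leq\kappa$.
\end{proposition}

\begin{proof}
Choose $\eta'$ with $\sqrt{2\eta'}+\eta'\leq\eta$. Take $\Gamma$ from lemma~\ref{lem:somewhere}, and then $\nu$ and $q$ from lemma~\ref{lem:propagation}, both with $\eta'$ in place of $\eta$. For some $g\in\Gamma$ we have $\|qU(g)\psi\|^2\leq2\eta'$, whence $\|p\psi\|\leq\eta$.
\end{proof}

We can now replace a localized vector by a bounded observable at a universal cost.

\begin{theorem}\label{thm:bounded}
Given $\kappa>0$, there are universal constants $u_0,\Lambda_0>0$ with the following property. If $\sL(1)$ contains a smooth unit vector $\psi$ with $\sE(\psi)\leq\kappa$, then there is a self-adjoint contraction $a\in\sA(O_2)$, norm smooth under $G$, such that
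\begin{equation*}
\scal{a\Omega}{Ha\Omega}\geq u_0,\qquad\delta_{N_j}(a)\in\sA(O_2),\qquad\|\delta_{N_j}(a)\|\leq\Lambda_0,\quad j=1,\dots,m .
\end{equation*}
\end{theorem}

\begin{proof}
Pick a self-adjoint $A\in\sA(O_1)$ with $\|A\Omega\|\leq1$ and $\|A\Omega-\psi\|\leq\frac18$. Let $\nu$ be given by proposition~\ref{prop:rare} for $\eta=\frac18$, put $L:=\nu^{-1/2}$, and let $p$ be the spectral projection of $|A|$ for $(L,\infty)$. By Chebyshev's inequality $\omega(p)\leq\nu$, so that $\|p\psi\|\leq\frac18$. The self-adjoint contraction $B:=L^{-1}(1-p)A$ thus satisfies $\|LB\Omega-\psi\|\leq\frac14$.

Since $\|(e^{itN_j}-1)\psi\|^2\leq2|t|\kappa$, there is a universal neighbourhood of the identity on which $\|U(g)\psi-\psi\|\leq\frac14$ and $\alpha_g(\sA(O_1))\subset\sA(O_2)$. Fix a smooth probability density $h$ with compact support in it, and put $a:=\alpha_h(B)$. The statements about the derivatives are then clear, and $\|La\Omega-\psi\|\leq\frac12$.

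By lemma~\ref{lem:infrared} there is a universal $\varepsilon>0$ with $\|P_\varepsilon\psi\|\leq\frac14$. Hence $\|(1-P_\varepsilon)La\Omega\|\geq\frac14$, and we can take $u_0:=\varepsilon/16L^2$.
\end{proof}

\section{Lower bounds on the number of local states}\label{sec:count}

We now turn many commuting copies of the observable $a$ into many states. In the first two statements the dimension plays no role, and $N$ is any positive self-adjoint operator with $N\Omega=0$. We denote by $Q_E$ its spectral projection for $[0,E]$, and by $S(\rho)$ the von Neumann entropy of a density matrix $\rho$.

\begin{proposition}\label{prop:entropy}
Let $a_1,\dots,a_n$ be self-adjoint contractions such that $\dot a_j:=\delta_N(a_j)$ exists,
\begin{equation*}
\|\dot a_j\|\leq\Lambda,\qquad\scal{a_j\Omega}{Na_j\Omega}\geq u>0,
\end{equation*}
and $a_i,\dot a_i$ commute with $a_j,\dot a_j$ for $i\neq j$. Put $\theta:=u/2\Lambda$ and $b:=\frac18(u/\Lambda)^4$, and, for $\sigma\in\{\pm1\}^n$,
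\begin{equation*}
W_\sigma:=\exp\Big(i\theta\sum_{j=1}^n\sigma_ja_j\Big),\qquad\rho:=2^{-n}\sum_\sigma|W_\sigma\Omega\rangle\langle W_\sigma\Omega| .
\end{equation*}
Then $\|W_\sigma^*NW_\sigma-N\|\leq nu/2$ and $S(\rho)\geq bn$.
\end{proposition}

\begin{proof}
The first statement follows from~\eqref{eq:duhamel}, since $n\theta\Lambda=nu/2$. For the second, consider $g_j(t):=\omega(e^{-ita_j}\dot a_je^{ita_j})$. From $\dot a_j\Omega=iNa_j\Omega$ we get
\begin{equation*}
g_j'(0)=\omega(i[\dot a_j,a_j])=2\scal{a_j\Omega}{Na_j\Omega}\geq2u,
\end{equation*}
while $|g_j''|\leq4\Lambda$. Therefore
\begin{equation}\label{eq:signal}
g_j(\theta)-g_j(-\theta)\geq4u\theta-4\Lambda\theta^2=u^2/\Lambda .
\end{equation}
By the commutativity assumption, $\scal{W_\sigma\Omega}{\dot a_jW_\sigma\Omega}=g_j(\theta\sigma_j)$, whatever the other signs are.

For a word $w$ in the letters $\pm$, let $\rho_w$ be the average of $|W_\sigma\Omega\rangle\langle W_\sigma\Omega|$ over the $\sigma$ which begin with $w$. If $w$ has length $j-1$, then $\rho_w=\frac12(\rho_{w+}+\rho_{w-})$ and $\Tr(\rho_{w\pm}\dot a_j)=g_j(\pm\theta)$. By~\eqref{eq:signal}, the trace norm of $\rho_{w+}-\rho_{w-}$ is at least $(u/\Lambda)^2$. Pinsker's inequality for the relative entropy, $S(\rho'|\rho'')\geq\frac12\|\rho'-\rho''\|_{\mathrm{tr}}^2$~\cite{OP}, then gives
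\begin{equation*}
S(\rho_w)-\tfrac12S(\rho_{w+})-\tfrac12S(\rho_{w-})=\tfrac12\sum_\pm S(\rho_{w\pm}|\rho_w)\geq\tfrac18\|\rho_{w+}-\rho_{w-}\|_{\mathrm{tr}}^2\geq b .
\end{equation*}
Averaging over the words of length $j-1$ and summing over $j=1,\dots,n$, we obtain $S(\rho)\geq bn$.
\end{proof}

Observe that no clustering of the vacuum has been used, and that $u\leq\Lambda$, so that $b\leq\frac18$.

\begin{corollary}\label{cor:count}
In the situation of proposition~\ref{prop:entropy}, let $\sM$ be a von Neumann algebra containing the $a_j$, and let $0<\beta\leq b^2/32u$.
\begin{enumerate}
\item The map $A\in\sM\to e^{-\beta N}A\Omega$ has nuclear norm at least $e^{bn/4}$.
\item Let $\xi$ be a unit vector inducing $\omega$ on $\sM$, let $\Pi$ be the projection onto the closure of $\sM\xi$, and let $E_1\geq0$ satisfy $\|(1-Q_{E_1})\xi\|^2\leq b/16$. Then, with $E:=(16E_1+8nu)/b$,
\begin{equation*}
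\Tr(\Pi Q_E\Pi)\geq\tfrac14e^{bn/2},\qquad\Tr(\Pi e^{-\beta N}\Pi)\geq\tfrac14e^{bn/4-16\beta E_1/b}.
\end{equation*}
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Since $\Tr\rho N\leq nu/2$, lemma~\ref{lem:nuclear} bounds the logarithm of the nuclear norm from below by $bn/2-\beta nu/2\geq bn/4$.

(ii) The vector $\xi_\sigma:=W_\sigma Q_{E_1}\xi$ satisfies $\scal{\xi_\sigma}{N\xi_\sigma}\leq E_1+nu/2$, and hence $\|(1-Q_E)\xi_\sigma\|^2\leq b/16$. By the triangle inequality, $\|(1-Q_E)W_\sigma\xi\|^2\leq b/4$.

Let $\rho_\xi$ be defined as $\rho$, with $\xi$ in place of $\Omega$, and write $\rho_\xi=\sum_k\pi_k|v_k\rangle\langle v_k|$, with at most $2^n$ orthonormal vectors $v_k$ in the range of $\Pi$. The families $(W_\sigma\xi)$ and $(W_\sigma\Omega)$ have the same Gram matrix, so $S(\rho_\xi)=S(\rho)\geq bn$. Let $J$ be the set of the $k$ for which $\scal{v_k}{Q_Ev_k}\geq\frac12$. From $\Tr\rho_\xi(1-Q_E)\leq b/4$ we get $\sum_{k\notin J}\pi_k\leq b/2$, and consequently
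\begin{equation*}
bn\leq S(\rho_\xi)\leq\log2+\log|J|+\tfrac b2\,n\log2 .
\end{equation*}
Thus $\Tr(\Pi Q_E\Pi)\geq|J|/2\geq\frac14e^{bn/2}$. The last inequality of the statement follows from $e^{-\beta N}\geq e^{-\beta E}Q_E$ and $8\beta nu/b\leq bn/4$.
\end{proof}

Together with theorem~\ref{thm:bounded}, this shows that one localized vector whose energy is of the order of its inverse size already yields an extensive number of states.

\begin{proposition}\label{prop:onescale}
Let $s\geq3$ and $\kappa>0$. There are universal constants $c_1,c_2>0$ with the following property. If $\sL(r)$ contains a unit vector $\psi$, smooth for the translations, with $\scal{\psi}{H\psi}\leq\kappa/r$, then for $R\geq3r$ and $\beta\leq c_1r$
\begin{equation*}
\log\|\Theta_{\beta,R}\|_1\geq c_2(R/r)^s,\qquad\log Z_\xi(\beta)\geq c_2(R/r)^s-\log4-\beta E_\xi .
\end{equation*}
Here $\xi$ is any unit vector inducing $\omega$ on $\sA(O_R)$, and $E_\xi<\infty$ does not depend on $r$ and $\beta$.
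\end{proposition}

\begin{proof}
We apply case (T) of theorem~\ref{thm:bounded} to the rescaled net. This gives a self-adjoint contraction $a$ with $a,\delta_H(a)\in\sA(O_{2r})$ and
\begin{equation*}
\scal{a\Omega}{Ha\Omega}\geq u_0/r,\qquad\|\delta_H(a)\|\leq\Lambda_1/r,
\end{equation*}
where $u_0$ and $\Lambda_1$ are universal. Let $a_1,\dots,a_n$ be the translates of $a$ by the points $\bx\in5r\mathbb Z^s$ with $|\bx|\leq R-2r$. They are localized in mutually spacelike double cones contained in $O_R$, and $n\geq(R/15\sqrt s\,r)^s$. Now apply corollary~\ref{cor:count} with $N=H$ and $\sM=\sA(O_R)$. The number $b=\frac18(u_0/\Lambda_1)^4$ is independent of $r$, and the condition on $\beta$ reads $\beta\leq b^2r/32u_0$.
\end{proof}

It remains to find scales at which such a vector exists.

\begin{lemma}\label{lem:goodscale}
With the notation of definition~\ref{def:order}, suppose that $r\leq1/E_0$ and $\gamma(r/2)\geq2^{-D}\gamma(r)>0$. Then $\sL(r)$ contains a unit vector $\psi$, smooth for the translations, with $\scal{\psi}{H\psi}\leq C2^D/r$, where $C$ is a numerical constant.
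\end{lemma}

\begin{proof}
Choose $\psi_0\in\sL(r/2)$ with $\|\psi_0\|\leq1$ and $\|P_{E_0}\psi_0\|\geq\frac12\gamma(r/2)$. Fix an even smooth probability density $h$ supported in $(-\frac12,\frac12)$, and put
\begin{equation*}
\psi_1:=\int dt\,h(t)e^{irtH}\psi_0=\hat h(rH)\psi_0\in\sL(r).
\end{equation*}
This vector is smooth by the spectrum condition, and $\|H\psi_1\|\leq\|h'\|_1/r$. Since $\hat h\geq\frac12$ on $[0,1]$, we have $\|P_{E_0}\psi_1\|\geq\frac14\gamma(r/2)$. On the other hand $\|P_{E_0}\psi_1\|\leq\gamma(r)\|\psi_1\|$, and therefore $\|\psi_1\|\geq2^{-D-2}$. We take $\psi:=\psi_1/\|\psi_1\|$.
\end{proof}

We are now ready to state the first main result. By the \emph{lower logarithmic density} of a set $I\subset\R_+$ we mean $\liminf_{t\to0}|\log t|^{-1}\int_{I\cap[t,1]}d\beta/\beta$.

\begin{theorem}\label{thm:main}
Consider a local net in $s\geq3$ space dimensions which is of order at most $\Delta$, for instance one which has a nonzero tempered field with $m_\phi(E)\leq C(1+E)^{2\Delta}$. Let $R>0$, and let $\Phi(\beta)$ denote either $\log\|\Theta_{\beta,R}\|_1$ or $\log Z_\xi(\beta)$.
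\begin{enumerate}
\item For each $\varepsilon\in(0,1)$ there is a constant $c>0$, depending only on $s$, $\Delta$ and $\varepsilon$, such that
\begin{equation}\label{eq:SB}
\Phi(\beta)\geq c\,(R/\beta)^s
\end{equation}
on a set of $\beta$ of lower logarithmic density at least $1-\varepsilon$.
\item For each $n<s$ one has $\lim_{\beta\to0}\beta^n\Phi(\beta)=+\infty$. In particular, the nuclearity condition~\eqref{eq:BW} can hold only if $n\geq s$.
\item If the net has a nonzero tempered field with $m_\phi(2E)\leq2^Dm_\phi(E)$ for large $E$, then~\eqref{eq:SB} holds for all sufficiently small $\beta$, with $c$ depending only on $s$ and $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (i) and (ii), put $D:=2(\Delta+1)/\varepsilon$, and call an integer $k\geq0$ \emph{good} if $\gamma(2^{-k-1})\geq2^{-D}\gamma(2^{-k})$. Let $l_M$ be the number of the $k<M$ which are not good. The function $\gamma$ is positive, non-decreasing and bounded by one, so that, for large $M$,
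\begin{equation*}
c_02^{-\Delta M}\leq\gamma(2^{-M})\leq2^{-Dl_M}.
\end{equation*}
Hence $l_M\leq\varepsilon M/2$ for large $M$. By lemma~\ref{lem:goodscale} and proposition~\ref{prop:onescale}, there are $c_1,c_2>0$, depending only on $s$ and $D$, such that for all sufficiently large good $k$
\begin{equation}\label{eq:dyadic}
\Phi(\beta)\geq\tfrac12c_2(2^kR)^s\qquad\text{if }\beta\leq c_12^{-k}.
\end{equation}
On the interval $(c_12^{-k-1},c_12^{-k}]$ this gives~\eqref{eq:SB} with $c=\frac12c_2(c_1/2)^s$. The union of these intervals over the large good $k$ has lower logarithmic density at least $1-\varepsilon$, which proves (i).

Given any small $\beta$, define $M$ by $c_12^{-M-1}<\beta\leq c_12^{-M}$. By the bound on $l_M$ there is a good $k$ with $(1-\varepsilon)M\leq k<M$, and~\eqref{eq:dyadic} gives $\Phi(\beta)\geq\frac12c_2R^s(c_1/2\beta)^{(1-\varepsilon)s}$. Since $\varepsilon$ is arbitrary, this proves (ii).

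Finally, (iii) follows from propositions~\ref{prop:fields}(ii) and~\ref{prop:onescale} with $r=\beta/c_1$.
\end{proof}

\begin{Remarks}
(i) The hypothesis of the last part is satisfied whenever $m_\phi(E)$ behaves asymptotically as a power of $E$ times a power of $\log E$. This is the behaviour expected in theories which are asymptotically free or have an ultraviolet fixed point.

(ii) Nuclear $p$-norms with $0<p<1$ majorize the nuclear norm, so the theorem applies to them as well.

(iii) The proof also has a microcanonical reading. The density matrix $\rho$ used in proposition~\ref{prop:onescale} is a mixture of states which coincide with the vacuum on the spacelike complement of $O_R$. Its mean energy is at most $E:=nu_0/2r$, and its entropy is at least $bn$. Since $n\geq(R/15\sqrt s\,r)^s$, we have $S(\rho)\geq c\,(ER)^{s/(s+1)}$, which is the entropy of black body radiation up to a constant factor.
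\end{Remarks}

In the conformal case every scale is as good as any other, and we can estimate the partition function on the sphere directly. We say that a conformal net \emph{has a stress-energy tensor} if it has a nonzero tempered field which is the component $T_{00}$ of a hermitian symmetric traceless tensor field, transforming under $U$ as a primary field of dimension $d=s+1$.

\begin{theorem}\label{thm:conformal}
For every $d=s+1\geq3$ there are constants $c_d,\beta_d,E_d>0$ such that each conformal net in $d$ dimensions with a stress-energy tensor satisfies:
\begin{enumerate}
\item $\log\Tr e^{-\beta K}\geq c_d\,\beta^{1-d}$ for all $\beta\leq\beta_d$;
\item for all $E\geq E_d$, the spectral subspace of $K$ for $[0,E]$ has dimension at least $\exp\big(c_dE^{(d-1)/d}\big)$.
\end{enumerate}
More generally, (i) and (ii) hold for each conformal net such that $\sL(1)$ contains a smooth unit vector $\psi$ with $\sE(\psi)\leq\kappa$, with constants depending only on $d$ and $\kappa$.
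\end{theorem}

\begin{proof}
The two-point function of the stress-energy tensor is determined by conformal covariance up to a positive factor~\cite{OsP}. We can thus fix a real $f\in C_c^\infty(O_1)$, independent of the net, for which $T_{00}(f)\Omega\neq0$. Let $\psi\in\sL(1)$ be the corresponding unit vector. The generators act on test functions as differential operators, so $\psi$ is smooth, and $\sE(\psi)$ is a ratio of two-point functions. It therefore depends only on $d$, and it suffices to prove the more general statement.

Let $a$ be given by case (C) of theorem~\ref{thm:bounded}. For $0<\lambda\leq\frac1{10}$, let $D_\lambda$ be the unitary implementing the dilation $z\to\lambda z$, and put $a_\lambda:=D_\lambda aD_\lambda^*$. On smooth vectors, $D_\lambda^*KD_\lambda=\frac12(\lambda^{-1}H+\lambda H')$. Since $H'\geq0$, it follows that
\begin{equation*}
\scal{a_\lambda\Omega}{Ka_\lambda\Omega}\geq u_0/2\lambda,\qquad\|\delta_K(a_\lambda)\|\leq\Lambda_1/\lambda,
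\end{equation*}
with a universal $\Lambda_1$, and that $a_\lambda,\delta_K(a_\lambda)\in\sA(O_{2\lambda})$.

The base of $O_{2\lambda}$ is a geodesic ball of $S^s$ of radius $2\arctan2\lambda\leq4\lambda$. The hemisphere centred at the origin contains $n$ points at mutual distance at least $10\lambda$, with $C^{-1}\lambda^{-s}\leq n\leq C\lambda^{-s}$. Rotating the origin to these points, we obtain copies $a_1,\dots,a_n$ of $a_\lambda$ which are localized, together with their derivatives, in mutually spacelike double cones of Minkowski space. Rotations commute with $K$ and fix $\Omega$, so all the copies satisfy the above estimates.

We now apply corollary~\ref{cor:count}(ii) with $N=K$, $\sM=B(\sH)$, $\xi=\Omega$ and $E_1=0$. The number $b$ is universal, and there are universal $c',C'>0$ such that
\begin{equation*}
\Tr e^{-\beta K}\geq\tfrac14e^{bn/4}\quad\text{for }\beta\leq c'\lambda,\qquad
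\Tr Q_E\geq\tfrac14e^{bn/2}\quad\text{for }E\geq C'\lambda^{-d}.
\end{equation*}
Taking $\lambda=\beta/c'$, respectively $\lambda=(C'/E)^{1/d}$, we obtain (i) and (ii) for universal $\beta_d$ and $E_d$.
\end{proof}

\begin{Remark}
The powers in theorem~\ref{thm:conformal} are optimal, since the free massless scalar field has $\log\Tr e^{-\beta K}\sim2\zeta(d)\beta^{1-d}$. Whenever the asymptotic formula $\log\Tr e^{-\beta K}\sim f\operatorname{vol}(S^{d-1})\beta^{1-d}$ of~\cite{BLOS} holds in a theory with a stress-energy tensor, its coefficient satisfies $f\geq c_d/\operatorname{vol}(S^{d-1})$.
\end{Remark}

\section{Conclusions and outlook}

We have seen that, in physical spacetime, locality and the spectrum condition turn the existence of a single tempered field into a lower bound of Stefan--Boltzmann form. No interaction can reduce the nuclearity exponent below the number of space dimensions. For conformal theories with a stress-energy tensor, the high temperature free energy is moreover bounded away from that of the trivial theory by an amount which depends only on the dimension, as it is in two dimensions because of the gap in the allowed values of the central charge.

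Several questions remain open. Our constants pass through the analytic continuation in lemma~\ref{lem:propagation} and are extremely small, so the method does not identify the theory with the fewest degrees of freedom. Without some regularity of the spectral measure, we obtain the exact power $\beta^{-s}$ on a set of large logarithmic density, and for the remaining temperatures only up to an arbitrarily small loss in the exponent.

The restriction to $s\geq3$ in theorem~\ref{thm:main} comes from lemma~\ref{lem:somewhere}. In fewer dimensions, a function with a small Dirichlet integral can differ from its value at infinity on an arbitrarily large set. Corollary~\ref{cor:count} holds in any dimension, but we do not show that a field alone provides the required observables in a non-conformal theory with $s\leq2$. Finally, our argument needs observables in small regions, and it says nothing about nets without pointlike content, such as those with a classical scaling limit constructed in~\cite{Lutz}. We do not know whether the bound holds for every nontrivial local net.

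\appendix
\section{Some results on derivations and nuclear maps}\label{app}

We prove here the two elementary inequalities used in the text. The first is a form of the Bogoliubov inequality in which positivity of the generator replaces the equilibrium condition.

\begin{lemma}\label{lem:derivation}
Let $N$ be self-adjoint, and let $X$ be a bounded self-adjoint operator for which $\dot X:=\delta_N(X)$ exists. Then $e^{i\theta X}$ preserves the domain of $N$, and on this domain
\begin{equation}\label{eq:duhamel}
e^{-i\theta X}Ne^{i\theta X}=N+\int_0^\theta dv\,e^{-ivX}\dot Xe^{ivX}.
\end{equation}
If $N\geq0$ and $\psi$ is a unit vector in the domain of $N$, then
\begin{equation*}
\scal{\psi}{\dot X\psi}^2\leq2\scal{\psi}{N\psi}\,\|[X,\dot X]\| .
\end{equation*}
\end{lemma}

\begin{proof}
By Duhamel's formula, $W:=e^{i\theta X}$ has the derivative $\delta_N(W)=i\int_0^\theta dv\,e^{i(\theta-v)X}\dot Xe^{ivX}$. For $\psi$ in the domain of $N$, the vector $e^{itN}W\psi=(e^{itN}We^{-itN})e^{itN}\psi$ is therefore differentiable at $t=0$, and $iNW\psi=\delta_N(W)\psi+iWN\psi$. This is~\eqref{eq:duhamel}. If $N\geq0$, it follows that for all real $\theta$
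\begin{equation*}
0\leq\scal{W\psi}{NW\psi}\leq\scal{\psi}{N\psi}+\theta\scal{\psi}{\dot X\psi}+\tfrac12\theta^2\|[X,\dot X]\|,
\end{equation*}
so the discriminant of the right hand side is not positive.
\end{proof}

\begin{definition}
The \emph{nuclear norm} $\|\Theta\|_1$ of a bounded linear map $\Theta$ from a Banach space to $\sH$ is the infimum of $\sum_i\|\varphi_i\|\,\|\Psi_i\|$ over all decompositions $\Theta=\sum_i\varphi_i(\cdot)\Psi_i$, with bounded functionals $\varphi_i$ and vectors $\Psi_i\in\sH$. It is infinite if there is no such decomposition.
\end{definition}

The second inequality is an analogue, for nuclear norms, of the Gibbs variational principle.

\begin{lemma}\label{lem:nuclear}
Let $N\geq0$, let $\sM$ be a von Neumann algebra, and let $\Theta(A):=e^{-\beta N}A\Omega$ for $A\in\sM$. Let $W_1,\dots,W_l\in\sM$ be unitaries such that each $W_j\Omega$ is in the domain of $N$, and put $\rho:=l^{-1}\sum_j|W_j\Omega\rangle\langle W_j\Omega|$. Then
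\begin{equation*}
\log\|\Theta\|_1\geq\tfrac12S(\rho)-\beta\Tr\rho N .
\end{equation*}
\end{lemma}

\begin{proof}
Define $T:\mathbb C^l\to\sH$ by $Tz:=l^{-1/2}\sum_jz_jW_j\Omega$, so that $TT^*=\rho$. The map $z\to l^{-1/2}\sum_jz_jW_j$ is a contraction from the Hilbert space $\mathbb C^l$ to $\sM$, and its composition with $\Theta$ is $e^{-\beta N}T$. Any decomposition of $\Theta$ thus writes $e^{-\beta N}T$ as a sum of rank one operators of norm at most $\|\varphi_i\|\,\|\Psi_i\|$. Using the polar decomposition of $T$, we get
\begin{equation*}
\|\Theta\|_1\geq\|e^{-\beta N}T\|_{\mathrm{tr}}=\|e^{-\beta N}\rho^{1/2}\|_{\mathrm{tr}}\geq\Tr\big(e^{-\beta N}\rho^{1/2}\big).
\end{equation*}
Let $\pi_k>0$ be the nonzero eigenvalues of $\rho$, with orthonormal eigenvectors $v_k$. Two applications of Jensen's inequality give
\begin{equation*}
\Tr\big(e^{-\beta N}\rho^{1/2}\big)\geq\sum_k\pi_k\exp\big(-\tfrac12\log\pi_k-\beta\scal{v_k}{Nv_k}\big)\geq\exp\big(\tfrac12S(\rho)-\beta\Tr\rho N\big).\qedhere
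\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} H.~Araki, K.~Hepp, D.~Ruelle, \emph{On the asymptotic behaviour of Wightman functions in space-like directions}, Helv. Phys. Acta \textbf{35} (1962), 164--174.

\bibitem{BLOS} N.~Benjamin, J.~Lee, H.~Ooguri, D.~Simmons-Duffin, \emph{Universal asymptotics for high energy CFT data}, arXiv:2306.08031.

\bibitem{BGL} R.~Brunetti, D.~Guido, R.~Longo, \emph{Modular structure and duality in conformal quantum field theory}, Commun. Math. Phys. \textbf{156} (1993), 201--219.

\bibitem{B90} D.~Buchholz, \emph{Harmonic analysis of local operators}, Commun. Math. Phys. \textbf{129} (1990), 631--641.

\bibitem{B96} D.~Buchholz, \emph{Phase space properties of local observables and structure of scaling limits}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{64} (1996), 433--459.

\bibitem{BDF} D.~Buchholz, C.~D'Antoni, K.~Fredenhagen, \emph{The universal structure of local algebras}, Commun. Math. Phys. \textbf{111} (1987), 123--135.

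\bibitem{BJa} D.~Buchholz, P.~Jacobi, \emph{On the nuclearity condition for massless fields}, Lett. Math. Phys. \textbf{13} (1987), 313--323.

\bibitem{BJu} D.~Buchholz, P.~Junglas, \emph{On the existence of equilibrium states in local quantum field theory}, Commun. Math. Phys. \textbf{121} (1989), 255--270.

\bibitem{BP} D.~Buchholz, M.~Porrmann, \emph{How small is the phase space in quantum field theory?}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{52} (1990), 237--257.

\bibitem{BV} D.~Buchholz, R.~Verch, \emph{Scaling algebras and renormalization group in algebraic quantum field theory}, Rev. Math. Phys. \textbf{7} (1995), 1195--1239.

\bibitem{BW} D.~Buchholz, E.~H.~Wichmann, \emph{Causal independence and the energy-level density of states in local quantum field theory}, Commun. Math. Phys. \textbf{106} (1986), 321--344.

\bibitem{Cardy} J.~L.~Cardy, \emph{Operator content of two-dimensional conformally invariant theories}, Nucl. Phys. B \textbf{270} (1986), 186--204.

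\bibitem{Carlip} S.~Carlip, \emph{Dimension and dimensional reduction in quantum gravity}, Class. Quantum Grav. \textbf{34} (2017), 193001.

\bibitem{Few} C.~J.~Fewster, \emph{The split property for quantum field theories in flat and curved spacetimes}, arXiv:1601.06936.

\bibitem{FQS} D.~Friedan, Z.~Qiu, S.~Shenker, \emph{Conformal invariance, unitarity, and critical exponents in two dimensions}, Phys. Rev. Lett. \textbf{52} (1984), 1575--1578.

\bibitem{HS} R.~Haag, J.~A.~Swieca, \emph{When does a quantum field theory describe particles?}, Commun. Math. Phys. \textbf{1} (1965), 308--320.

\bibitem{HeSt} C.~P.~Herzog, A.~Stergiou, \emph{The free scalar as a thermal envelope for three-dimensional CFTs}, arXiv:2610.33179.

\bibitem{HoSa} S.~Hollands, K.~Sanders, \emph{Entanglement measures and their properties in quantum field theory}, Springer, 2018.

\bibitem{KT} Y.~Kusuki, Y.~Tang, \emph{Entanglement bounds on Cardy growth in higher dimensions}, arXiv:2610.37449.

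\bibitem{LM} M.~L\"uscher, G.~Mack, \emph{Global conformal invariance in quantum field theory}, Commun. Math. Phys. \textbf{41} (1975), 203--234.

\bibitem{Lutz} M.~Lutz, \emph{Ein lokales Netz ohne Ultraviolettfixpunkte der Renormierungsgruppe}, Diploma thesis, Universit\"at Hamburg, 1997.

\bibitem{OP} M.~Ohya, D.~Petz, \emph{Quantum entropy and its use}, Springer, 1993.

\bibitem{OsP} H.~Osborn, A.~Petkou, \emph{Implications of conformal invariance in field theories for general dimensions}, Ann. Phys. \textbf{231} (1994), 311--362.

\bibitem{Rob} J.~E.~Roberts, \emph{Some applications of dilatation invariance to structural questions in the theory of local observables}, Commun. Math. Phys. \textbf{37} (1974), 273--286.

\end{thebibliography}

\end{document}
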